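\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ou}{\overline u}
\newcommand{\uv}{\underline v}
\DeclareMathOperator{\dv}{div}

\title[Symmetry without growth conditions]{Symmetry results without growth
conditions for elliptic systems of phase separation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the energy growth hypothesis from Dipierro's symmetry theorem for
positive monotone solutions in $\R^2$ of
\[
\dv(a(|\nabla u|)\nabla u)=F_1(u,v),\qquad \dv(a(|\nabla v|)\nabla v)=F_2(u,v),
\]
when $F$ is of phase separation type. The operator may be any $p$-Laplacian,
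and nothing is assumed at infinity. The result is new already for
$\Delta u=uv^2$, $\Delta v=vu^2$.

For this last system we also construct monotone solutions that are not
one-dimensional, in every dimension $n\ge3$. Thus the De Giorgi type statement
for phase separations, in which only monotonicity is assumed, holds if and only
if $n\le2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the role of growth conditions in the one-dimensional
symmetry of monotone solutions of elliptic systems. For systems of phase
separation type, we show that the conditions imposed in \cite{BLWZ,Di,Fa} are
superfluous in the plane, and that the plane is exceptional in this respect.

The model problem is
\begin{equation}\label{model}
\Delta u=uv^2,\qquad \Delta v=vu^2,\qquad u,v>0\quad\text{in }\R^n.
\end{equation}
In analogy with the conjecture of De Giorgi, Berestycki, Lin, Wei and Zhao
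\cite{BLWZ} asked when the solutions with $u_n>0>v_n$ are one-dimensional. They
proved that this is so for $n=2$ under linear growth. Farina \cite{Fa} allowed
arbitrary algebraic growth, again for $n=2$, and needed only one monotone
component. His proof uses the Almgren frequency and the blow-down theorem of
\cite{BTWW}. Algebraic growth is a real restriction on solutions of
\eqref{model}, since there are solutions of exponential growth \cite{SZ}.

In arbitrary dimension, Wang \cite{W1,W2} proved that solutions of linear growth
are one-dimensional; see also \cite{ST}. Farina and Soave \cite{FS} reached the
same conclusion for solutions of algebraic growth such that
\begin{equation}\label{limits}
\lim_{x_n\to+\infty}(u,v)=(+\infty,0),\qquad
\lim_{x_n\to-\infty}(u,v)=(0,+\infty)
\end{equation}
uniformly in the other variables.

We work with the quasilinear system
\begin{equation}\label{system}
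\dv(a(|\nabla u|)\nabla u)=F_1(u,v),\qquad \dv(a(|\nabla v|)\nabla v)=F_2(u,v),
\end{equation}
where subscripts denote partial derivatives. Let
$A(\xi):=a(|\xi|)I+|\xi|^{-1}a'(|\xi|)\,\xi\otimes\xi$. The main theorem of
Dipierro \cite{Di}, which also covers two different operators and certain stable
solutions, gives the symmetry of monotone solutions when $F_{12}\ge0$ and
\begin{equation}\label{EE}
\liminf_{R\to\infty}\frac1{\log^2R}\int_{B_R\setminus B_{\sqrt R}}
\frac{|A(\nabla u)||\nabla u|^2+|A(\nabla v)||\nabla v|^2}{|x|^2}\,dx=0.
\end{equation}
In the planar application given there, \eqref{EE} is obtained by assuming that
the gradients are bounded. The related results of \cite{FG,Faz}, for any number
of components, also require boundedness or growth hypotheses.

We assume that $a\in C^1((0,\infty))$ is positive and that, for some
$\Lambda\ge1$,
\begin{equation}\label{A}
\Lambda^{-1}a(t)\le a(t)+ta'(t)\le\Lambda a(t)\qquad\text{for }t>0.
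\end{equation}
We put $g(t):=ta(t)$ and $G(t):=\int_0^tg$. The potential $F=F(s,t)$ belongs to
$C^1([0,\infty)^2)\cap C^2((0,\infty)^2)$ and satisfies, for some $K,q>1$:
\begin{itemize}
\item[(F1)] $F(s,0)=F(0,t)=0$, and $F_{12}>0$ in $(0,\infty)^2$;
\item[(F2)] $F+sF_1\le KtF_2$ and $F+tF_2\le KsF_1$;
\item[(F3)] $KF(t,t)\ge G(t^q)$ for $t\ge1$.
\end{itemize}

\begin{defn}
A \emph{monotone solution} is a solution $(u,v)$ with $u,v\in C^2(\R^n)$,
$u,v>0$ and $u_n>0>v_n$.
\end{defn}

Our main result is the following.

\begin{theorem}\label{T1}
Let $n=2$ and assume \eqref{A} and {\rm(F1)--(F3)}. Then every monotone solution
of \eqref{system} grows at most linearly, satisfies \eqref{EE}, and is
one-dimensional: there is $\nu\in S^1$ such that both $u$ and $v$ are functions
of $\nu\cdot x$.
\end{theorem}

The restriction on the dimension is optimal, already for the model problem.

\begin{theorem}\label{T2}
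Let $n\ge3$. There are $\lambda,C>0$ and a monotone solution of \eqref{model}
such that
\[
|u-v-\lambda(x_1x_2+x_n)|\le C(1+|x|)^{3/4},\qquad u+v\le C(1+|x|)^2 .
\]
It satisfies \eqref{limits} locally uniformly, and neither $u$ nor $v$ is
one-dimensional.
\end{theorem}

\begin{rem}
The growth exponent $2$ in Theorem \ref{T2} is the least possible. Indeed, a
solution of \eqref{model} with a smaller growth exponent grows linearly (see
\cite{BTWW} and \cite[Section 2]{Fa}), and so it is one-dimensional by
\cite{W2}. Theorem \ref{T2} also shows that the uniform limits in \cite{FS}
cannot be replaced by locally uniform ones, even for monotone solutions.

Some structure on $F$ is needed in Theorem \ref{T1}. For the Laplacian and
$F=s^2+t^2$, the pair $(e^{x_2}\cosh x_1,e^{-x_2}\cosh x_1)$ is a monotone
solution that meets all the hypotheses of \cite{Di} for symmetry except
\eqref{EE}.
\end{rem}

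Condition \eqref{A} holds for the $p$-Laplacian, $1<p<\infty$, and for finite
sums of such operators. For the $p$-Laplacian one may take $F=s^\alpha t^\beta$
with $\alpha,\beta>1$ and $\alpha+\beta>p$, finite sums of these, or
$F=e^{s^2t^2}-1$. No homogeneity or symmetry of $F$ is required. We do not treat
two different operators, the mean curvature operator, or solutions that are only
stable, and in those cases we add nothing to \cite{Di}.

The proof of Theorem \ref{T1} uses no monotonicity formula. We show that the
solution minimizes the energy, and we compare it in each disc with a solution of
the homogeneous equation. The relative error is a negative power of the size of
the solution, with no doubling assumption. This is what allows us to start from
arbitrary growth. The proof of Theorem \ref{T2} rests on barriers that carry the
estimate $|u-v-\lambda(x_1x_2+x_3)|\le\lambda R^{3/4}$ from a ball $B_R$ to
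smaller balls.

Several ideas are borrowed. For scalar equations, the passage from monotonicity
to minimality through the limit profiles is due to \cite{AAC,JM}. Harmonic
approximation was applied to \eqref{model} in \cite{W1,W2}. The last step in the
proof of Theorem \ref{T1} is the Liouville argument of \cite{BCN}, in the form
given for systems in \cite{BLWZ,FG,Faz}. Barriers made from a perturbed
one-dimensional profile, and compactness in the viscosity sense, are in the
spirit of \cite{Sa,DS}. Finally, it was noted in \cite{Fa} that monotone
harmonic functions have the form $cx_n+h(x_1,\dots,x_{n-1})$, which suggests the
polynomial in Theorem \ref{T2}.

Section \ref{s:useful} contains preliminary estimates. Sections \ref{s:mon} and
\ref{s:approx} establish minimality and the approximation result, and
Theorem \ref{T1} is proved in Section \ref{s:T1}. The barriers are built in
Section \ref{s:bar} and used in Section \ref{s:T2} to prove Theorem \ref{T2}.
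Section \ref{s:app} returns to the De Giorgi type question.

\section{Some useful results}\label{s:useful}

Up to the end of Section \ref{s:T1}, we take $n=2$ and assume \eqref{A} and
(F1)--(F3). By (F1), the functions $F,F_1,F_2$ are nonnegative, and positive in
the open quadrant. Put $P:=1+\Lambda$. From \eqref{A} we get, for $\theta\ge1$,
\begin{equation}\label{G}
G(t)\le tg(t)\le PG(t),\quad \theta G(t)\le G(\theta t)\le\theta^PG(t),\quad
g(\theta t)\le\theta^\Lambda g(t).
\end{equation}
Distinguishing the cases $\tau\le\eps\zeta s$ and $\tau>\eps\zeta s$, we deduce
that
\begin{equation}\label{young}
g(s)\zeta^\Lambda\tau\le\eps PG(s)\zeta^P+\eps^{-\Lambda}PG(\tau)
\qquad(s,\tau\ge0,\ 0\le\zeta\le1,\ 0<\eps<1).
\end{equation}
A cutoff is a compactly supported Lipschitz function with values in $[0,1]$.

\begin{lemma}\label{cacc}
If $(u,v)$ is a nonnegative $C^1$ weak solution of \eqref{system} and $\zeta$ is
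a cutoff, then
\[
\int\big(G(|\nabla u|)+F+uF_1+vF_2\big)\zeta^P\le
C(\Lambda,K)\int G(u|\nabla\zeta|).
\]
The same holds with $G(|\nabla v|)$ on the left and $G(v|\nabla\zeta|)$ on the
right.
\end{lemma}

\begin{proof}
Test the equations with $u\zeta^P$ and $v\zeta^P$, and use \eqref{young} and
(F2).
\end{proof}

\begin{lemma}\label{iter}
Let $f\ge0$ be bounded on $[r_0,r_0+d]$, and let $0<\theta<1$. If
$f(r)\le B(s-r)^{-\gamma}f(s)^\theta$ whenever $r<s$, then
$f(r_0)\le C(\gamma,\theta)(Bd^{-\gamma})^{1/(1-\theta)}$.
\end{lemma}

\begin{proof}
Iterate along $r_j=r_0+(1-2^{-j})d$ and use that $\sum j\theta^j<\infty$.
\end{proof}

The components of a monotone solution have no critical points. They are
therefore classical subsolutions of linear equations in nondivergence form with
coefficients $A/a$, whose eigenvalues lie in $[\Lambda^{-1},\Lambda]$. Theorems
9.20 and 9.22 of \cite{GT} give, for either component $f$ and concentric discs,
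\begin{gather}
\sup_{B_r}f\le Cr^{-2}\int_{B_{2r}}f,\label{locmax}\\
|\{f\le t\}\cap B_r|\ge\tfrac13|B_r|\quad\Longrightarrow\quad
\sup_{B_r}(f-t)^+\le\theta_0\sup_{B_{2r}}(f-t)^+,\label{growth}
\end{gather}
where $C$ and $\theta_0<1$ depend only on $\Lambda$. We also use Lieberman's
theorem \cite{Li}: under \eqref{A}, bounded weak solutions of
$\dv(a(|\nabla h|)\nabla h)=f\in L^\infty$ satisfy interior $C^{1,\alpha}$
estimates.

\begin{lemma}\label{harm}
There are $\alpha,c_0\in(0,1)$ and $C$, depending only on $\Lambda$, such that
every weak solution of $\dv(a(|\nabla h|)\nabla h)=0$ in $B_r(x)\subset\R^2$
with $|h|\le1$ has the following properties.
\begin{itemize}
\item[(i)] $r\|\nabla h\|_{L^\infty}+r^{1+\alpha}[\nabla h]_{C^\alpha}\le C$ in
$B_{r/2}(x)$.
\item[(ii)] If $h_2>-\mu$ in $B_r(x)$ and $E:=|\nabla h+\mu e_2|$, then
\[
|E(y)-E(x)|\le C\big(|y-x|/r\big)^\alpha E(x)\le\tfrac12E(x)
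\qquad\text{for }|y-x|\le c_0r.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \cite{Li}, since \eqref{A} is invariant under
multiplication and dilation of $a$.

The map $h_1-ih_2$ is quasiregular (possibly constant), with distortion
controlled by $\Lambda$. For the $p$-Laplacian see \cite{Ma}. In general, solve
the Dirichlet problem with datum $h$ in a smaller disc, with $a(t)$ replaced by
$a(\sqrt{\eps^2+t^2})$. This preserves \eqref{A}. The solutions $h^\eps$ tend to
$h$ in $C^1_{loc}$, by (i) and uniqueness of the energy minimizer. They lie in
$W^{2,2}_{loc}$ and solve nondivergence equations with eigenvalue ratio at most
$\Lambda$. Hence $|\nabla^2h^\eps|^2\le-2\Lambda\det\nabla^2h^\eps$. This is the
distortion inequality, and it is preserved under locally uniform limits.

So $\Phi:=h_2+\mu+ih_1$ is quasiregular with positive real part. Rescale
$B_r(x)$ to the unit disc. By the Stoilow factorization and Mori's theorem (see
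\cite{AIM}), $\Phi=f\circ\chi$, where $f$ is holomorphic and $\chi$ is a
homeomorphism of the disc with $|\chi(z)|\le16|z|^\alpha$. As
$\operatorname{Re}f>0$, the Schwarz lemma gives
$|f(z)-f(0)|\le2|z||f(0)|/(1-|z|)$. Since $E=|\Phi|$, (ii) follows.
\end{proof}

\section{Monotone solutions}\label{s:mon}

Here we show that monotone solutions in the plane minimize the energy. Write
$(u,v)\preceq(u',v')$ if $u\le u'$ and $v\ge v'$. Denote the maximum and the
minimum for this order by $\vee$ and $\wedge$. Fix a disc $B$ and set
\[
J(u,v):=\int_BG(|\nabla u|)+G(|\nabla v|)+F(u,v).
\]
Since $F_{12}>0$, nonnegative pairs satisfy
\begin{equation}\label{submod}
J(V\vee W)+J(V\wedge W)\le J(V)+J(W).
\end{equation}
A \emph{competitor} for $U$ is a bounded nonnegative pair $W\in W^{1,1}(B)$ with
$J(W)<\infty$ and $W=U$ outside a compact subset of $B$.

\begin{lemma}\label{psi}
Let $U=(u,v)$ be a nonnegative $C^1$ weak solution in $\R^2$. Suppose that, for
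some unit vector $e$, the translates $U^t=(u^t,v^t):=U(\cdot+te)$ are
nondecreasing in $t$ for $\preceq$. Let $W$ be a competitor for $U$. Then
\[
\Psi(t):=J(W\vee U^t)-J(U^t)
\]
is nonincreasing on $[0,\infty)$. If $u^t\to+\infty$ pointwise as
$t\to+\infty$, then $\Psi(0)\ge0$.
\end{lemma}

\begin{proof}
Let $0\le t<t'$ and $Z:=(W\vee U^t)\wedge U^{t'}$. Then
$U^t\preceq Z\preceq U^{t'}$, and $Z=U^t$ near $\partial B$. Apply
\eqref{submod} to $W\vee U^t$ and $U^{t'}$, and then use the convexity of $G$
and the equations for $U^t$:
\[
\Psi(t')-\Psi(t)\le J(U^t)-J(Z)
\le-\int_B\big[F(Z)-F(U^t)-\nabla F(U^t)\cdot(Z-U^t)\big].
\]
Since $|Z-U^t|\le C(t'-t)$ and $F\in C^1$, the right side is $o(t'-t)$,
uniformly for bounded $t,t'$. Summing over fine partitions proves the first
claim.

Suppose that $u^t\to+\infty$. The convergence is locally uniform by Dini's
theorem, so the first component of $W\vee U^t$ is $u^t$ for large $t$. Thus
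\[
\Psi(t)\ge-\int_B\big(G(|\nabla v^t|)+F(U^t)\big).
\]
As $v^t\le v$, Lemma \ref{cacc} bounds $F(U^t)$ in $L^1_{loc}$. By (F2),
$F(s,\tau)\ge s^{1/K}F(1,\tau)$ for $s\ge1$, and so Fatou's lemma forces
$v^t\to0$ a.e. Lemma \ref{cacc} and dominated convergence now show that the last
integral tends to zero.
\end{proof}

\begin{lemma}\label{dich}
For a monotone solution, $u^\infty(x_1):=\lim_{x_2\to+\infty}u(x_1,x_2)$ is
either identically $+\infty$ or locally bounded.
\end{lemma}

\begin{proof}
Take $e=e_2$. The bounds below are uniform in $t\ge0$. As $v^t\le v$,
Lemma \ref{cacc} bounds $u^tF_1(U^t)$ in $L^1_{loc}$. Also $F_1(U^t)$ is locally
bounded on $\{u^t\le1\}$. Hence $F_1(U^t)$ is bounded in $L^1_{loc}$. Testing
the first equation with $\zeta^P/g(1+u^t)$, and using \eqref{A}, \eqref{G} and
\eqref{young}, we get
\[
\int\frac{G(|\nabla u^t|)}{G(1+u^t)}\zeta^P\le C\int F_1(U^t)\zeta^P
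+C\int\frac{G((1+u^t)|\nabla\zeta|)}{G(1+u^t)}\le C_\zeta .
\]
Since $s/\tau\le1+G(s)/G(\tau)$, this bounds $\nabla\log(1+u^t)$ in $L^1_{loc}$.
If $u^\infty(b)<\infty$, integrate along horizontal segments starting from
$x_1=b$ and average over $x_2\in[t,t+1]$. This gives
$\log(1+u(x_1,t))\le\log(1+u^\infty(b))+C$, locally uniformly in $x_1$.
\end{proof}

\begin{prop}\label{min}
A monotone solution $U$ satisfies $J(U)\le J(W)$ for every disc and every
competitor $W$.
\end{prop}

\begin{proof}
It suffices to prove that $J(W\vee U)\ge J(U)$. Indeed, exchanging the
components and reflecting $x_2$ then gives $J(W\wedge U)\ge J(U)$, and
\eqref{submod} concludes.

If $u^\infty\equiv+\infty$, we apply Lemma \ref{psi} with $e=e_2$. Otherwise, by
Lemma \ref{dich} and \cite{Li}, $U^t$ converges in $C^1_{loc}$ to a solution
$U^\infty=(u^\infty,v^\infty)$ depending only on $x_1$. Its components are
convex, with $u^\infty>0$ and $v^\infty\ge0$. By Lemma \ref{psi} and lower
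semicontinuity,
\[
J(W\vee U)-J(U)\ge J(W\vee U^\infty)-J(U^\infty).
\]
We show that the right side is nonnegative. If $v^\infty\equiv0$, then
$u^\infty$ is affine and positive, hence constant, and $J(U^\infty)=0$.

If $v^\infty\not\equiv0$, the equations show that both components are
nonconstant. Each therefore tends to $+\infty$ at one end of the line at least.
Suppose that both do so at the same end, say as $x_1\to+\infty$. Then both are
eventually increasing. For $m:=\min\{u^\infty,v^\infty\}$ and large $r<s$, (F3)
and Lemma \ref{cacc}, used in a disc inscribed in $\{r<x_1<s\}$, give
\[
G(m(r)^q)\le CG\big(m(s)/(s-r)\big),\qquad\text{so}\qquad
m(r)^q\le Cm(s)/(s-r).
\]
By Lemma \ref{iter} on unit intervals, $m$ is bounded near $+\infty$, a
contradiction.

By convexity, the components are thus monotone in opposite directions, and
$u^\infty$ is unbounded. We conclude by applying Lemma \ref{psi} to $U^\infty$
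and its competitor $W\vee U^\infty$, with $e=e_1$ or $e=-e_1$.
\end{proof}

\section{Approximation at large scales}\label{s:approx}

Let $(u,v)$ be a monotone solution, and define
\[
M(R):=R+\sup_{B_R}(u+v),\qquad\rho:=|\nabla u|+|\nabla v|.
\]
In this section $R\ge2$, $0<\ell\le1/10$ and $M=M(R)$. The constants $C,\gamma>0$
and $\delta\in(0,1)$ depend only on $\Lambda,K,q$, and may change from line to
line.

\begin{lemma}\label{overlap}
We have $\min\{u,v\}\le C\ell^{-1}M^{1-\delta}$ in $B_{(1-\ell)R}$.
\end{lemma}

\begin{proof}
Fix $x$ in this disc and let $2t:=\min\{u(x),v(x)\}$. We may assume $t\ge1$. For
$2r\le\ell$, (F3) and Lemma \ref{cacc} give
\[
|\{u>t,\ v>t\}\cap B_r(x)|\,G(t^q)\le Cr^2G(M/r).
\]
If also $r\ge r_0:=C_1Mt^{-q}$ with $C_1$ large, this set fills at most one
third of $B_r(x)$. Then \eqref{growth} applies to $u$ or to $v$. So the product
\[
\Pi(r):=\sup_{B_r(x)}(u-t)\,\sup_{B_r(x)}(v-t)
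\]
satisfies $\Pi(r)\le\theta_0\Pi(2r)$ for $r_0\le r\le\ell/2$. Since
$t^2\le\Pi\le M^2$, we obtain $t\le C(r_0/\ell)^\kappa M$ for some
$\kappa=\kappa(\Lambda)>0$. This inequality is trivial if $r_0>\ell/2$. Hence
$t^{1+\kappa q}\le C\ell^{-\kappa}M^{1+\kappa}$, and the claim follows because
$q>1$.
\end{proof}

\begin{prop}\label{approx}
There is a continuous function $E>0$ on $B_{(1-5\ell)R}$ such that
\begin{gather}
\int_{B_{(1-5\ell)R}}|\rho-E|\le C\ell^{-\gamma}RM^{1-\delta},\label{Ea}\\
\sup E\le C\ell^{-\gamma}\inf E,\label{Eb}\\
|E(x)-E(0)|\le C(|x|/R)^\alpha E(0)\qquad\text{for }|x|\le c_0R/2.\label{Ec}
\end{gather}
\end{prop}

\begin{proof}
Replace $(u,v)$, $G$ and $F$ by
\[
\frac{(u,v)(R\,\cdot)}M,\qquad\frac{G(M\,\cdot/R)}{G(M/R)},\qquad
\frac{F(M\,\cdot)}{G(M/R)}.
\]
This preserves the system, \eqref{A}, (F1), (F2) and minimality. Now $u,v\le1$
in $B_1$ and $G(1)=1$. Lemma \ref{cacc} gives
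\begin{equation}\label{en}
\int_{B_{1-\ell}}G(|\nabla u|)+G(|\nabla v|)\le C\ell^{-P}.
\end{equation}

Call a nonnegative quantity \emph{negligible} if it has a bound of the form
$C\ell^{-\gamma}M^{-\delta}$. This property is preserved by sums, positive
powers and multiplication by $\ell^{-1}$. By \eqref{G},
$s\le G(s)+G(s)^{1/P}$. So if $\int G(|f|)$ is negligible on a subset of $B_1$,
then so is $\int|f|$.

\emph{Step 1: truncation.} By Lemma \ref{overlap}, there is a negligible $t>0$
with $\min\{u,v\}\le t$ in $B_{1-\ell}$. In this disc put
\[
w:=(u-t)^+-(v-t)^+.
\]
Then $w^+=(u-t)^+$, $w^-=(v-t)^+$ and $w_2\ge0$. Testing the first equation with
$(t-u)^+\zeta$, and then with $\zeta$, we find
\[
\int_{\{u<t\}}G(|\nabla u|)\zeta\le t\int F_1\zeta+t\int g(|\nabla u|)|\nabla\zeta|
\le2t\int g(|\nabla u|)|\nabla\zeta|.
\]
The same holds for $v$. The level sets of $u$ and $v$ are null, and
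$g\le P(1+G)$. Thus, by \eqref{en},
\begin{equation}\label{low}
\int_{B_{1-2\ell}}G(|\nabla u|)\mathbf 1_{\{u\le t\}}
+G(|\nabla v|)\mathbf 1_{\{v\le t\}}\quad\text{is negligible.}
\end{equation}
In particular, $\int_{B_{1-2\ell}}\big|\rho-|\nabla w|\big|$ is negligible.

\emph{Step 2: replacement.} Let $B':=B_{1-3\ell}$. Let $h$ minimize
$\int_{B'}G(|\nabla h|)$ with $h=w$ outside $B'$, so that $|h|\le1$. Take a
Lipschitz function $0\le\xi\le1$, equal to $0$ in $B'$ and to $1$ outside
$B_{1-2\ell}$, with $|\nabla\xi|\le1/\ell$. Then
\[
W:=\big(h^++\xi\min\{u,t\},\ h^-+\xi\min\{v,t\}\big)
\]
is a competitor for $(u,v)$ in $B_{1-\ell}$. Its energy density in $B'$ is
$G(|\nabla h|)$.

In the annulus $B_{1-2\ell}\setminus B'$ we have
$(u,v)-W=(1-\xi)(\min\{u,t\},\min\{v,t\})$. Therefore $F(W)\le F(u,v)$ there,
and by \eqref{low} each component $f$ of this difference has negligible
$\int G(|\nabla f|)$. By convexity and \eqref{G},
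\[
G(s+\tau)\le(1+C\eta)G(s)+\eta^{-P}G(\tau)\qquad(0<\eta\le1/2).
\]
Take $\eta=M^{-\delta'}/2$ with $\delta'>0$ small and use \eqref{en}. It follows
that the energy of $W$ in the annulus exceeds that of $(u,v)$ by at most a
negligible amount. Proposition \ref{min} then shows that
$\int_{B'}\big(G(|\nabla w|)-G(|\nabla h|)\big)$ is negligible.

Since $A(X)\ge\Lambda^{-1}a(|X|)I$, Taylor's formula gives
\[
G(|X|)-G(|Y|)-a(|Y|)Y\cdot(X-Y)\ge c\,a(|X|+|Y|)\,|X-Y|^2 .
\]
Put $s:=|\nabla w|+|\nabla h|$. By the equation for $h$,
$\int_{B'}a(s)|\nabla w-\nabla h|^2$ is negligible. Moreover
$\int_{B'}a(s)s^2\le C\ell^{-P}$ and
$G(|\nabla w-\nabla h|)\le a(s)s|\nabla w-\nabla h|$. By the Cauchy--Schwarz
inequality, $\int_{B'}G(|\nabla w-\nabla h|)$ is negligible, and hence so is
$\int_{B'}|\nabla w-\nabla h|$.

\emph{Step 3: use of monotonicity.} As $w_2\ge0$, the $L^1(B')$ norm of
$(h_2)^-$ is negligible. By Lemma \ref{harm}(i), its $C^\alpha(B_{1-4\ell})$
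norm is at most $C\ell^{-2}$. The interpolation inequality
$\|f\|_\infty\le C\|f\|_{L^1}^{\alpha/(2+\alpha)}\|f\|_{C^\alpha}^{2/(2+\alpha)}$
provides a negligible $\mu>0$ with $h_2>-\mu$ in $B_{1-4\ell}$.

Set $E:=|\nabla h+\mu e_2|$. Then $\int_{B_{1-5\ell}}|\rho-E|$ is negligible,
which is \eqref{Ea} after scaling back. Lemma \ref{harm}(ii) gives \eqref{Ec}.
It also gives \eqref{Eb}, because every point of $B_{1-5\ell}$ can be reached
from the origin in at most $C\log(1/\ell)$ steps, each of length at most $c_0$
times the distance to $\partial B_{1-4\ell}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s:T1}

We fix $\gamma,\delta$ as in Proposition \ref{approx}. Constants may now depend
on the solution.

\emph{Step 1: algebraic growth.} Using \eqref{Ea} on $B_1$, we get
$\inf E\le C\ell^{-\gamma}RM(R)^{1-\delta}$. Then \eqref{Eb} and \eqref{Ea} give
\[
\int_{B_{(1-5\ell)R}}\rho\le C\ell^{-2\gamma}R^3M(R)^{1-\delta}.
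\]
By the Poincar\'e inequality, the means of $u+v$ over $B_{(1-5\ell)R}$ and over
$B_1$ differ by at most $CR$ times this integral. So \eqref{locmax} yields
\[
M((1-6\ell)R)\le C\ell^{-2\gamma-2}R^4M(R)^{1-\delta}.
\]
For $2\le r_0\le r<s\le2r_0$, take $R=s$ and $\ell=(s-r)/(6s)$. Lemma \ref{iter}
then gives $M(r_0)\le Cr_0^{1+d_0}$ for some $d_0>0$ and all $r_0\ge2$.

\emph{Step 2: linear growth.} Suppose that $M(R)\le CR^{1+d}$ for $R\ge2$, where
$0<d\le d_0$. We prove the same bound with $d':=\max\{d-\delta/4,0\}$ in place
of $d$.

Let $S(r)$ be the mean of $\rho$ over $B_r$, and let $\tau:=\delta/(4+2d_0)$.
For large $r$, apply Proposition \ref{approx} with $R=r^{1+\tau}$ and
$\ell=1/10$. Note that
\[
r^{-2}RM(R)^{1-\delta}\le Cr^{2\tau}R^{d-\delta}\le Cr^{d-\delta/2}.
\]
By \eqref{Ea} and \eqref{Ec}, both $S(r)$ and $S(2r)$ differ from $E(0)$ by at
most $Cr^{-\tau\alpha}E(0)+Cr^{d-\delta/2}$. Hence
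\[
S(2r)\le(1+Cr^{-\tau\alpha})S(r)+Cr^{d-\delta/2}.
\]
The product of the factors $1+Cr^{-\tau\alpha}$ over dyadic radii converges, so
$S(r)\le Cr^{d'}$ for $r\ge1$. The means of $u+v$ over $B_r$ and $B_{2r}$ differ
by at most $CrS(2r)$. Summing over dyadic radii and using \eqref{locmax}, we get
$M(R)\le CR^{1+d'}$.

After finitely many repetitions, $M(R)\le CR$. By Lemma \ref{cacc}, the density
$\mathcal E:=|A(\nabla u)||\nabla u|^2+|A(\nabla v)||\nabla v|^2$ satisfies
$\int_{B_R}\mathcal E\le CR^2$. A dyadic decomposition gives
\begin{equation}\label{log}
\int_{B_R\setminus B_{\sqrt R}}\mathcal E\,|x|^{-2}\le C\log R
\qquad\text{for large }R,
\end{equation}
which implies \eqref{EE}.

\emph{Step 3: symmetry.} This step is known. We include it because our $F$ need
not be $C^{1,1}$ up to the axes, as it is in \cite{Di}. Set $\sigma:=u_1/u_2$,
$\tilde\sigma:=v_1/v_2$ and $b:=-F_{12}u_2v_2>0$. The differentiated equations
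give, in the weak sense,
\[
\dv(u_2^2A(\nabla u)\nabla\sigma)=b(\sigma-\tilde\sigma),\qquad
\dv(v_2^2A(\nabla v)\nabla\tilde\sigma)=b(\tilde\sigma-\sigma).
\]
Test with $\sigma\zeta^2$ and $\tilde\sigma\zeta^2$, add, and use the
Cauchy--Schwarz inequality:
\[
\int\Big(u_2^2A(\nabla u)\nabla\sigma\cdot\nabla\sigma
+v_2^2A(\nabla v)\nabla\tilde\sigma\cdot\nabla\tilde\sigma
+2b(\sigma-\tilde\sigma)^2\Big)\zeta^2\le4\int\mathcal E|\nabla\zeta|^2.
\]
Choose $\zeta=\min\{1,2\log^+(R/|x|)/\log R\}$. By \eqref{log}, the right side
tends to zero as $R\to\infty$. So $\sigma$ and $\tilde\sigma$ equal the same
constant, and both gradients are everywhere parallel to $(\sigma,1)$. \qed

\section{Barriers in dimension three}\label{s:bar}

From now on $n=3$, and we consider
\begin{equation}\label{eps}
\Delta u=\eps^{-4}uv^2,\qquad\Delta v=\eps^{-4}vu^2,\qquad u,v\ge0,
\end{equation}
where $\eps\in(0,1)$ is fixed in Lemma \ref{barrier}. Multiplying $u$ and $v$ by
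$\eps^{-2}$ gives the equations in \eqref{model}. We put
\[
H(x):=x_1x_2+x_3,\qquad N:=|\nabla H|=(1+x_1^2+x_2^2)^{1/2}.
\]
We use two standard facts.
\begin{itemize}
\item[(D)] If $f\le m$ in $B_r(x)$, with $m>0$, and $\Delta f\ge\mu^2f$ on
$\{f>0\}$, then $f(x)\le6me^{-\mu r/2}$. To see this, compare with a multiple of
$\sum_i\cosh(\mu(y_i-x_i))$.
\item[(KO)] If $(u,v)$ solves \eqref{eps} and $|u-v|\le m$ in $B_1(x)$, then
$u(x),v(x)\le2m+8$. Indeed, $f=u-2m$ satisfies $\Delta f\ge f^3/4$ on $\{f>0\}$,
and one compares with $8/(1-|y-x|^2)$. This is the Keller--Osserman bound.
\end{itemize}

By \cite{BLWZ}, there is a positive function $X$ on $\R$, of linear growth, such
that
\[
X''=XY^2,\qquad Y(t):=X(-t),\qquad X'>0.
\]
By scaling we may assume $X'(+\infty)=1$. As $t\to-\infty$ we have
$Y\to+\infty$, so $X$ and $X'$ decay faster than any exponential. Hence $X''$
does so at both ends of the line. In particular $X-t^+$, $X-tX'$ and $XY$ are
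bounded.

We first perturb this profile. Let $\omega(t):=1/\cosh t$.

\begin{lemma}\label{profile}
There are a smooth function $\phi$ and $k_0>0$ with the following properties.
The functions $\phi'$, $\phi-t\phi'$ and $\phi''/\omega$ are bounded, and
$|\phi|+|\phi'|\le C\omega$ for $t\le0$. For $0<k\le k_0$, the functions
$X_k(t):=X(t)+k\phi(t)$ and $Y_k(t):=Y(t)-k\phi(-t)$ satisfy
\begin{gather}
k\omega\le X_k\le X+k\omega,\qquad Y-k\omega\le Y_k\le2Y-k\omega,\label{p0}\\
X_k''-X_k(Y_k^+)^2\le-\tfrac12k\omega(1+Y^2)\quad\text{in }\R,\label{p1}\\
Y_k''-Y_kX_k^2\ge\tfrac12k\omega(1+X^2)\quad\text{where }Y_k\ge0.\label{p2}
\end{gather}
\end{lemma}

\begin{proof}
Let $C_0:=1+4\sup Y(X+\omega)$. Take a smooth $0\le\chi\le1$ that vanishes near
$-\infty$ and equals $1$ on the half-line $\{Y^2\le2C_0+1\}$. Let $\Theta$ be
the solution of
\[
\Theta''=Y^2\Theta+(C_0+1)\chi\omega
\]
that vanishes near $-\infty$. It is nonnegative and convex. By Gronwall's lemma
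and the decay of $Y$ at $+\infty$, $\Theta'$ is bounded. Thus $\Theta\le CX$ and
$\Theta''\le C\omega$.

Set $\phi:=\omega-\Theta$. The bounds on $\phi$ follow, and \eqref{p0} holds
once $k_0\le1$ and $k_0\Theta\le X$. Since $\omega''\le\omega$,
\[
\mathcal L:=-\phi''+Y^2\phi\ge\omega\big(Y^2+(C_0+1)\chi-1\big)
\ge\omega\big(\tfrac12(1+Y^2)+C_0-1\big).
\]
From $(Y_k^+)^2\ge Y^2-2k\omega Y$ we get
\[
X_k''-X_k(Y_k^+)^2\le-k\mathcal L(t)+2k\omega YX_k,
\]
which gives \eqref{p1}. Where $Y_k\ge0$, the inequalities
$X_k^2\le X^2+k\omega(2X+\omega)$ and $Y_k\le2Y$ give
\[
Y_k''-Y_kX_k^2\ge k\mathcal L(-t)-2k\omega Y(2X+\omega),
\]
and \eqref{p2} follows.
\end{proof}

A polynomial $Q$ of degree at most two is \emph{admissible} on a set if
$\Delta Q\le0$, $|\nabla^2Q|\le1$ and $|\nabla Q|\le1/4$ there. Given such a $Q$
and constants $A_1,A_2\ge1$, define the following functions of $x$:
\begin{gather*}
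z:=H+Q-A_2\eps N^{1/2},\qquad s:=\eps|\nabla z|^{1/2},\qquad t:=z/s,\\
D:=(N^4+z^2)^{1/4},\qquad k:=A_1\eps D^{-3/2},\qquad
\ou:=sX_k(t),\qquad\uv:=sY_k(t).
\end{gather*}

\begin{lemma}\label{barrier}
One can fix $A_1,A_2,\eps$ and $C$, independently of $Q$, such that wherever $Q$
is admissible we have $N/2\le|\nabla z|\le2N$, $|\nabla^2z|\le C$, $k\le k_0$,
and
\begin{gather}
\Delta\ou<\eps^{-4}\ou(\uv^+)^2,\qquad
\Delta\uv>\eps^{-4}\uv\,\ou^2\quad\text{if }\uv\ge0,\label{strict}\\
|\ou-z^+|+|\uv-z^-|\le CD^{1/2}.\label{close}
\end{gather}
The condition $\uv\ge0$ refers only to the second inequality in \eqref{strict}.
\end{lemma}

\begin{proof}
We require $A_2\eps\le1/2$ and $A_1\eps\le k_0$. The constants $c,C$ below do
not depend on $A_1,A_2,\eps,Q$. Put
\[
\kappa:=\eps N^{-3/2},\qquad\Gamma:=|\nabla z|^2/s=\eps^{-4}s^3.
\]
The bounds on $\nabla z$ and $\nabla^2z$ are immediate, and
$|\nabla^3z|\le C/N$. Since
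$\Delta N^{1/2}=N^{-7/2}(1+(x_1^2+x_2^2)/4)\ge N^{-3/2}/4$, we have
\begin{equation}\label{b1}
\Delta z\le-A_2\kappa/4,\qquad|\nabla s|\le Cs/N,\qquad|\Delta s|\le C\kappa.
\end{equation}
Next, $|\nabla(D^4)|\le CD^3$ and $|\nabla^2(D^4)|\le CD^2$. Also
$N^2\le D^2\le N^2+s|t|\le CN^2(1+|t|)$. Therefore
\begin{equation}\label{b2}
|\nabla k|\le\frac{Ck}D,\quad|\Delta k|\le\frac{Ck}{D^2},\quad k\le A_1\kappa,
\quad\Gamma k\ge\frac{cA_1}{1+|t|},\quad\Gamma\ge\frac c\eps.
\end{equation}
Since $s|\phi(\pm t)|\le C(s+|z|)\le CD^2$, the left side of \eqref{close} is at
most $C(s+kD^2)$. This proves \eqref{close}.

For any smooth function $W$ of one variable,
\begin{align*}
\nabla(sW(t))&=W'\nabla z+(W-tW')\nabla s,\\
\Delta(sW(t))&=W''\frac{|\nabla z-t\nabla s|^2}s+W'\Delta z+(W-tW')\Delta s,
\end{align*}
and $|\nabla z-t\nabla s|^2/s=\Gamma+O(1+t^2)$ by \eqref{b1}. Applying this to
$\ou=sX+k\cdot s\phi$, we get
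\[
\Delta\ou=\Gamma(X''+k\phi'')+X'\Delta z+e_1+e_2,
\]
where
\begin{align*}
e_1&=X''\,O(1+t^2)+(X-tX')\Delta s,\\
e_2&=k\big[\phi''\,O(1+t^2)+\phi'\Delta z+(\phi-t\phi')\Delta s\big]
+2\nabla k\cdot\nabla(s\phi)+s\phi\,\Delta k.
\end{align*}
The bounds on $X$ and $\phi$, together with \eqref{b1} and \eqref{b2}, give
\[
|e_1|+|e_2|\le\frac{C\omega}{1+|t|}+
\begin{cases}C(1+A_1)\kappa,&t\ge0,\\ Ck(1+t^2)\omega,&t<0.\end{cases}
\]
By \eqref{p1},
\[
\Delta\ou-\eps^{-4}\ou(\uv^+)^2\le
-\tfrac12\Gamma k\omega(1+Y^2)-\tfrac14A_2\kappa X'+|e_1|+|e_2|.
\]

We choose the constants in three steps. First take $A_1$ so large that
$C/(1+|t|)\le\Gamma k/8$, which \eqref{b2} allows. Next take $A_2$ with
$A_2X'(0)/4\ge C(1+A_1)$; recall that $X'\ge X'(0)$ for $t\ge0$. Finally take
$\eps$ so small that the initial requirements hold and that
$C(1+t^2)\le\Gamma(1+Y^2)/8$ for $t<0$. This is possible because $Y\ge c|t|$
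there. The first inequality in \eqref{strict} follows.

The same computation for $\uv=sX(-t)-k\cdot s\phi(-t)$, with \eqref{p2}, shows
that where $\uv\ge0$
\[
\Delta\uv-\eps^{-4}\uv\,\ou^2\ge
\tfrac12\Gamma k\omega(1+X^2)+\tfrac14A_2\kappa X'(-t)-|\tilde e_1|-|\tilde e_2|.
\]
Here $\tilde e_1,\tilde e_2$ obey the bounds for $e_1,e_2$ with $t$ replaced by
$-t$. So the same choices give the second inequality.
\end{proof}

From now on $\eps$ is fixed. The barriers yield an approximate comparison
principle that involves only the difference $u-v$.

\begin{prop}\label{comp}
Given $K_0,\sigma>0$, the following holds for all sufficiently large $R$. Let
$\Omega$ be a bounded open set, and assume one of the following.
\begin{itemize}
\item[(a)] $\Omega'=\Omega$, and $uv=0$ and $u-v\le H+Q$ on $\partial\Omega$.
\item[(b)] $\Omega'$ is the $R^{1/4}$-neighbourhood of $\Omega$, and
$u-v\le H+Q$ within distance $R^{1/4}$ of $\partial\Omega$.
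\end{itemize}
Suppose that $(u,v)\in C(\overline{\Omega'})$ solves \eqref{eps} in $\Omega'$,
that $Q$ is admissible in $\Omega'$, and that $u+v+|H|+|Q|+N^2\le K_0R^2$ there.
Then
\[
u-v\le H+Q+\sigma R^{3/4}\qquad\text{in }\Omega.
\]
The same statement holds with $u-v$ and $H$ replaced by $v-u$ and $-H$.
\end{prop}

\begin{proof}
Let $\eta:=\sigma R^{3/4}/3$. For $b\in[2\eta,3K_0R^2]$, consider the barriers
built from $Q+b$. All estimates below are uniform in $b$ and hold for large $R$.
In $\overline{\Omega'}$ we have $D\le CR$, and hence
\begin{equation}\label{sizes}
cN^{1/2}\le s\le CR^{1/2},\quad k\ge cR^{-3/2},\quad
|\ou-z^+|+|\uv-z^-|\le CR^{1/2}\le\eta/8.
\end{equation}
Also $z\ge H+Q+\eta$. Thus $u-v\le z-\eta$ on $\partial\Omega$, and in case (b)
also within distance $R^{1/4}$ of it. Where $z\ge\eta/2$ we have
$t\ge cR^{1/4}$, so \eqref{p0} and the decay of $Y$ give
\begin{equation}\label{neg}
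\uv\le s(2Y-k\omega)<0\qquad\text{on }\{z\ge\eta/2\}.
\end{equation}

We claim that
\begin{equation}\label{order}
u<\ou\quad\text{and}\quad v>\uv
\end{equation}
at every $x\in\partial\Omega$.

\emph{Case $z(x)\ge\eta/2$.} The inequality for $v$ follows from \eqref{neg}. In
case (a), $u(x)=(u-v)^+(x)\le z(x)-\eta/2<\ou(x)$. In case (b), take
$r=c\eta/R$ with $c$ small, so that $z\le z(x)+\eta/4$ in $B_r(x)$. Let
$f:=u-z(x)+\eta/4$. At the points of this ball where $f>0$, we have
$v\ge u-z+\eta\ge\eta/2$ and $u\ge f$. Hence $\Delta f\ge(\eta/2)^2f$ there. By
(D), $f(x)\le CR^2e^{-cR^{1/2}}<\eta/8$, and so $u(x)<\ou(x)$.

\emph{Case $z(x)<\eta/2$.} Put $\tau:=\eta-z(x)$. Then $\tau\ge|z(x)|$ and
\[
v(x)\ge\tau\ge z^-(x)+\eta/2>\uv(x).
\]
In case (a), this implies $u(x)=0<\ou(x)$. In case (b), let
\[
r:=\min\Big\{R^{1/4},\frac\tau{8N(x)}\Big\},\qquad T:=\frac\tau{s(x)}.
\]
In $B_r(x)$ we have $z\le z(x)+2N(x)r+Cr^2\le z(x)+\tau/2$, so $v\ge\tau/2$. By
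\eqref{sizes}, $T\ge\max\{|t(x)|,cR^{1/4}\}$ and
$r\tau\ge c\min\{R^{1/4}T,T^2\}\ge cR^{1/4}T$. Thus (D) gives
$u(x)\le CR^2e^{-cR^{1/4}T}$. On the other hand, \eqref{p0} gives
$\ou(x)\ge sk\omega(t)\ge cR^{-3/2}e^{-T}$. This proves the claim.

For $b=3K_0R^2$, \eqref{order} holds in all of $\overline\Omega$, by
\eqref{sizes} and \eqref{neg}. Now decrease $b$. If \eqref{order} fails for a
first value $b\ge2\eta$, then $u\le\ou$ and $v\ge\uv^+$ in $\Omega$, and either
$u=\ou$ or $v=\uv$ at some interior point. At that point \eqref{strict} gives,
respectively,
\[
\Delta u\le\Delta\ou<\eps^{-4}uv^2\qquad\text{or}\qquad
\Delta v\ge\Delta\uv>\eps^{-4}vu^2.
\]
Both contradict \eqref{eps}. So \eqref{order} holds in $\Omega$ for $b=2\eta$,
and $u-v\le z+\eta/8\le H+Q+3\eta$.

The last assertion follows by exchanging $u$ and $v$ and changing the signs of
$x_1$ and $x_3$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s:T2}

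We first show that closeness to $H$ passes from large balls to smaller ones.

\begin{lemma}\label{improve}
There are $\theta\in(0,1/2)$ and $R_0$ with the following property. If
$R\ge R_0$, $(u,v)$ solves \eqref{eps} in $B_R$, $u(0)=v(0)$ and
$|u-v-H|\le R^{3/4}$ in $B_R$, then $|u-v-H|\le(\theta R)^{3/4}$ in
$B_{\theta R}$.
\end{lemma}

\begin{proof}
A harmonic function $f$ in $B_1$ with $|f|\le1$ and $f(0)=0$ satisfies
$|f(y)|\le C_*|y|$ in $B_{1/2}$. Fix $\theta<1/2$ with $C_*\theta<\theta^{3/4}$.
Take any sequence of solutions $(u^j,v^j)$ as in the statement, with radii
$R_j\to\infty$, and set
\[
f_j(y):=R_j^{-3/4}(u^j-v^j-H)(R_jy).
\]
It suffices to show that a subsequence converges locally uniformly in $B_1$ to a
harmonic function.

By (KO), $u^j+v^j\le CR_j^2$ in $B_{R_j-1}$. Let $y$ range in a compact subset
of $B_1\cap\{y_1y_2\ne0\}$. Then one component is at least $cR_j^2$ in
$B_1(R_jy)$. By (D), the other is at most $CR_j^2e^{-cR_j^2}$ at $R_jy$. Hence
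$\Delta f_j\to0$ locally uniformly in $B_1\cap\{y_1y_2\neq0\}$. We pass to a
subsequence that converges locally uniformly in this set. The relaxed limits
\[
f^*(y):=\limsup_{j\to\infty,\ y'\to y}f_j(y'),\qquad
f_*(y):=\liminf_{j\to\infty,\ y'\to y}f_j(y')
\]
then agree almost everywhere in $B_1$.

We claim that the upper semicontinuous function $f^*$ is subharmonic. If not,
there are a quadratic polynomial $\widehat Q$ with $\Delta\widehat Q<0$, a ball
$B_r(y_0)\Subset B_1$ and $\sigma>0$ such that $f^*(y_0)=\widehat Q(y_0)$ and
$f^*\le\widehat Q-3\sigma$ on $\partial B_r(y_0)$. For large $j$, we have
$f_j\le\widehat Q-2\sigma$ in a fixed neighbourhood of this sphere. Moreover,
$Q(x):=R_j^{3/4}(\widehat Q(x/R_j)-2\sigma)$ is admissible in $B_{R_j}$.
Proposition \ref{comp}(b) gives $f_j\le\widehat Q-\sigma$ in $B_r(y_0)$, which
contradicts $f^*(y_0)=\widehat Q(y_0)$.

In the same way, $f_*$ is superharmonic. Since $f^*=f_*$ almost everywhere, the
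mean value inequalities give $f^*\le f_*$ everywhere. So $f^*=f_*$ is harmonic,
and the convergence is locally uniform in $B_1$.
\end{proof}

Next we find solutions with which to start the iteration.

\begin{lemma}\label{start}
For every large $L$ there is a solution of \eqref{eps} in $B_L$ such that
$u_3\ge0\ge v_3$, $u(0)=v(0)$ and $|u-v-H|\le L^{3/4}$.
\end{lemma}

\begin{proof}
Let
\[
\Omega:=\{x_1^2+x_2^2<L^2,\ |x_3|<65L^2\},\qquad m:=64L^2,\qquad
\psi:=\max\{-m,\min\{H,m\}\}.
\]
Then $\psi$ is nondecreasing in $x_3$. It equals $m$ on the top of $\Omega$ and
$-m$ on the bottom. Starting from $(u^0,v^0)=(0,m)$, solve successively
\begin{align*}
-\eps^4\Delta u^{j+1}+m^2u^{j+1}&=(m^2-(v^j)^2)u^j,
&u^{j+1}&=\psi^+\ \text{ on }\partial\Omega,\\
-\eps^4\Delta v^{j+1}+m^2v^{j+1}&=(m^2-(u^j)^2)v^j,
&v^{j+1}&=\psi^-\ \text{ on }\partial\Omega.
\end{align*}
By the maximum principle, the iterates take values in $[0,m]$ and are
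nondecreasing in $j$ for $\preceq$.

By induction, $u^j$ is nondecreasing and $v^j$ is nonincreasing in $x_3$.
Indeed, for $\tau>0$, the function $u^{j+1}(\cdot+\tau e_3)-u^{j+1}$ is a
supersolution for $-\eps^4\Delta+m^2$ in $\Omega\cap(\Omega-\tau e_3)$, and it is
nonnegative on the boundary of this set. The argument for $v^{j+1}$ is
symmetric. The Laplacians of the iterates are uniformly bounded and $\Omega$ is
convex. So the iterates converge in $C(\overline\Omega)$ to a solution of
\eqref{eps} with boundary values $(\psi^+,\psi^-)$ and $u_3\ge0\ge v_3$.

The harmonic polynomial $Q:=(x_3^2-x_1^2+L^2)/(1000L^2)$ is nonnegative and
admissible in $\Omega$. Where $\psi\ne H$ we have $|x_3|\ge63L^2$, and so
$|\psi-H|\le2L^2\le Q$. Apply both forms of Proposition \ref{comp}(a), with
$R=L$ and $\sigma=1/4$. For large $L$ we obtain
\[
|u-v-H|\le Q+\tfrac14L^{3/4}\le\tfrac12L^{3/4}
\qquad\text{in }\Omega\cap\{|x_3|\le2L\}.
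\]
In particular, $u-v$ vanishes at a point $\tau e_3$ with $|\tau|\le L^{3/4}/2$.
The translate $(u,v)(\cdot+\tau e_3)$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Lemma \ref{improve} to the solution of Lemma \ref{start} at the radii
$L,\theta L,\theta^2L,\dots$, as long as they are at least $R_0$. This gives
\begin{equation}\label{final}
|u-v-H|\le C(1+|x|)^{3/4}
\end{equation}
in $B_L$, with $C$ independent of $L$. By (KO), $u+v\le C(1+|x|)^2$ in
$B_{L-1}$. Let $L\to\infty$ along a subsequence. By interior estimates, we get a
smooth solution of \eqref{eps} in $\R^3$ with the same bounds and with
$u_3\ge0\ge v_3$.

By \eqref{final}, $u\to+\infty$ locally uniformly as $x_3\to+\infty$. Since $v$
is nonincreasing in $x_3$, (D) shows that $v\to0$. The case $x_3\to-\infty$ is
symmetric, so \eqref{limits} holds. In particular, none of $u,v,u_3,v_3$
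vanishes identically. The strong maximum principle gives $u,v>0$. It also gives
$u_3>0$, because
\[
\eps^4\Delta u_3=v^2u_3+2uvv_3\le v^2u_3,
\]
and likewise $v_3<0$.

By \eqref{final} and (D), $R^{-2}(u,v)(Rx)\to((x_1x_2)^+,(x_1x_2)^-)$ as
$R\to\infty$, whenever $x_1x_2\ne0$. Neither limit is invariant under a
two-dimensional space of translations. Hence neither $u$ nor $v$ is
one-dimensional.

Multiplying by $\lambda:=\eps^{-2}$ proves the theorem for $n=3$. For $n>3$,
regard this solution as a function of $(x_1,x_2,x_n)$.
\end{proof}

\section{An application}\label{s:app}

We can now determine the dimensions in which monotonicity alone forces symmetry
in the problem of \cite{BLWZ}.

\begin{theorem}
All monotone solutions of \eqref{model} are one-dimensional if and only if
$n\le2$. For $n=2$, the monotone solutions are exactly
\[
u(x)=\mu X(\mu\,\nu\cdot x+b),\qquad v(x)=\mu X(-\mu\,\nu\cdot x-b),
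\]
where $\mu>0$, $b\in\R$, $\nu\in S^1$ and $\nu_2>0$.
\end{theorem}

\begin{proof}
The choice $a\equiv1$, $F=s^2t^2/2$ satisfies \eqref{A} and (F1)--(F3), with
$K=q=2$. So the first statement follows from Theorems \ref{T1} and \ref{T2}. The
second follows because the solution of \eqref{model} on the line is unique up to
translation, scaling and reflection \cite{BTWW}.
\end{proof}

Theorem \ref{T1} applies in the same way, for every $p>1$, to the system
$\Delta_pu=u^{p-1}v^p$, $\Delta_pv=v^{p-1}u^p$, whose solutions on the line are
studied in \cite{De}. All its monotone solutions in $\R^2$ are therefore
one-dimensional.

\end{document}
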